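\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\xR}{\mathbb{R}}
\newcommand{\xP}{\mathbb{P}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Kr}{\mathcal{K}}
\newcommand{\Nr}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tz}{\widetilde{z}}
\newcommand{\les}{\lesssim}
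\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Low Mach number flows of general gases: the planar case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For general equations of state and large heat sources, Alazard obtained
solutions of the full Navier--Stokes equations on a time interval independent
of the Mach, Reynolds and P\'eclet numbers, in every dimension except two.
We settle the remaining case. The statement is false in the plane, and it
becomes true under a sharp summability condition on the low frequencies of
the data. The proof applies in all dimensions $d\ge2$ and for all real
Sobolev indices $s>1+d/2$.
\end{abstract}

\maketitle

\section{Introduction}

After scaling, a viscous and heat conducting gas which receives heat at a
prescribed rate $Q$ obeys the equations
\begin{equation}\label{NS}
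\left\{
\begin{aligned}
&\partial_t\rho+\cn(\rho v)=0,\\
&\partial_t(\rho v)+\cn(\rho v\otimes v)+\eps^{-2}\nabla P
=\mu\cn\bigl(\zeta(\nabla v+\nabla v^t)\bigr)+\mu\nabla(\eta\cn v),\\
&\partial_t(\rho e)+\cn(\rho ev)+P\cn v=\kappa\cn(k\nabla\mathcal T)+Q.
\end{aligned}
\right.
\end{equation}
Here $v$ is the velocity. The density $\rho$ and the internal energy $e$ are
given functions of the pressure $P$ and the temperature $\mathcal T$. The
parameter $\eps\in(0,1]$ is the Mach number, and $\mu,\kappa\in[0,1]$ are the
inverses of the Reynolds and P\'eclet numbers. We ask whether smooth solutions
with large, ill-prepared data stay bounded for a time that does not depend on
these three parameters.

Results of this kind go back to Klainerman and Majda~\cite{KM}. Temperature
variations of order one were treated by M\'etivier and Schochet~\cite{MS} for
the Euler equations, and by Alazard~\cite{A1} for heat conducting perfect
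gases. In~\cite{A2}, Alazard allowed general equations of state and sources of
order one, on the torus and in $\xR^d$ with $d\neq2$. Later work on large
temperature variations includes magnetohydrodynamics~\cite{JJLX}, domains with
boundary~\cite{JO,Sun,GJJO} and diffusion waves~\cite{JLM}. To our knowledge,
the case of $\xR^2$ left aside in~\cite{A2} has remained open.

\subsection{The equations}
We use the unknowns of~\cite{A2}, defined by $P=\underline Pe^{\eps p}$ and
$\mathcal T=\underline{\mathcal T}e^\theta$, where $\underline P$ and
$\underline{\mathcal T}$ are positive constants. Set
$$
\phi=(\theta,\eps p),\qquad D=\partial_t+v\cdot\nabla,\qquad
\Hr=\kappa\cn(k(\theta)\nabla\theta)+Q.
$$
After renaming $k,\zeta,\eta$, System~\eqref{NS} becomes
(see~\cite[Appendix~A]{A2})
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&g_1(\phi)Dp+\eps^{-1}\cn v=\eps^{-1}\chi_1(\phi)\Hr,\\
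&g_2(\phi)Dv+\eps^{-1}\nabla p=\mu Bv,\\
&g_3(\phi)D\theta+\cn v=\chi_3(\phi)\Hr,
\end{aligned}
\right.
\end{equation}
where
$Bv=\chi_2(\phi)\bigl\{\cn(\zeta(\theta)(\nabla v+\nabla v^t))
+\nabla(\eta(\theta)\cn v)\bigr\}$.

\subsection{Assumptions}
We keep the structural hypotheses of~\cite{A2}. The arguments of a function of
$\phi$ are called $(\vartheta,\wp)$.
\begin{enumerate}[(H1)]
\item The coefficients $k,\zeta,\eta$ are smooth on $\xR$, and $k$, $\zeta$,
$2\zeta+\eta$ are positive.
\item The coefficients $g_i,\chi_i$ are smooth and positive on $\xR^2$, and
$\chi_1<\chi_3$. There are smooth diffeomorphisms of $\xR^2$ fixing the origin,
of the forms $(\vartheta,\wp)\mapsto(F,\wp)$ and
$(\vartheta,\wp)\mapsto(\vartheta,G)$, with
$$
g_1\partial_\vartheta F=-g_3\partial_\wp F>0,\qquad
g_1\chi_3\partial_\vartheta G=-g_3\chi_1\partial_\wp G<0.
$$
\end{enumerate}
The functions $F$ and $G$ play the roles of the entropy and the density.

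\subsection{Main results}
Let $\norm{\cdot}_\sigma$ be the norm of $H^\sigma(\xR^d)$. The main theorem
of~\cite{A2} assumes that $d\neq2$, that $s>1+d/2$ is an integer and that
$Q\in C_0^\infty(\xR\times\xR^d)$. It states that data satisfying
\begin{equation}\label{olddata}
\norm{(\nabla p_0,\nabla v_0)}_{s-1}
+\norm{(\theta_0,\eps p_0,\eps v_0)}_{s+1}\le M_0
\end{equation}
give rise to solutions such that
\begin{equation}\label{oldbound}
\sup_{t\in[0,T]}\bigl\{\norm{(\nabla p,\nabla v)(t)}_{s-1}
+\norm{(\theta,\eps p,\eps v)(t)}_{s}\bigr\}\le M,
\end{equation}
with $T$ and $M$ independent of $(\eps,\mu,\kappa)$.

Two difficulties meet in the plane. The gradient of $v$ no longer controls $v$
in $L^\infty$. One cannot fall back on an $L^2$ bound either, because the limit
constraint $\cn v=\chi_1\Hr$ has no solution in $L^2(\xR^2)$ when its
right-hand side has nonzero integral. We use a norm lying between these two.
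Let $\Delta_j$ be the Fourier multiplier by the indicator function of
$\{2^{j-1}<|\xi|\le2^j\}$, and set $\nu=\sqrt{\mu+\kappa}$,
\begin{gather*}
\ell(u)=\sum_{j\le0}2^{jd/2}\norm{\Delta_ju}_0,\qquad
\norm{u}_*=\ell(u)+\norm{\nabla u}_{s-1},\\
\Nr(p,v,\theta)=\norm{(p,v)}_*+\norm{(\theta,\eps p,\eps v)}_s
+\nu\norm{(\theta,\eps p,\eps v)}_{s+1}.
\end{gather*}

\begin{theorem}\label{T1}
Let $d\ge2$, let $s>1+d/2$ be a real number and let $M_0>0$. There are
$T\in(0,1)$ and $M>0$ with the following property. Let
$(\eps,\mu,\kappa)\in(0,1]\times[0,1]^2$. Let $(p_0,v_0,\theta_0)\in H^{s+1}$
and $Q\in C^0([0,1];H^{s+1})\cap C^1([0,1];H^{s-1})$ satisfy
\begin{equation}\label{data}
\Nr(p_0,v_0,\theta_0)\le M_0,\qquad
\sup_{[0,1]}\bigl\{\norm Q_s+\nu\norm Q_{s+1}
+\norm{\partial_tQ}_{s-1}\bigr\}\le M_0.
\end{equation}
If $d=2$, assume also that $\norm Q_{C^1([0,1];L^1)}\le M_0$. Then \eqref{sys}
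has a unique solution in $C^0([0,T];H^{s+1})$ with these data, and
$$
\sup_{t\in[0,T]}\Nr(p(t),v(t),\theta(t))\le M.
$$
\end{theorem}

For $d\ge3$ one has $\ell(u)\les\norm{\nabla u}_0$. In these dimensions
Theorem~\ref{T1} therefore contains the theorem of~\cite{A2}. It extends it to
non-integer $s$, and to sources with a single time derivative (the refined
statement in~\cite{A2} uses $s$ of them). For $d=2$, it shows that
\eqref{olddata} implies \eqref{oldbound} provided that
\begin{equation}\label{low}
\sum_{j\le0}\norm{\Delta_j(\nabla p_0,\nabla v_0)}_0\le M_0,
\end{equation}
and that a bound of this form persists in time. Condition~\eqref{low} holds, up
to a constant, for data bounded in $L^2$, or only in $\dot H^\sigma$ for some
$\sigma<1$. The integral of $Q$ is not required to vanish.

Hypothesis~\eqref{olddata} bounds the terms of~\eqref{low} in $\ell^2$. Our
second result shows that $\ell^1$ is exactly what is needed.

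\begin{theorem}\label{T2}
Let $d=2$, $s>2$, $\mu,\kappa\in[0,1]$ and $Q\in C_0^\infty(\xR\times\xR^2)$.
Let $\theta_0\in C_0^\infty(\xR^2)$ be such that $g_2(\theta_0,0)$ is not
constant, and let $(c_j)_{j\le0}\in\ell^2\setminus\ell^1$ be nonnegative. For
all $T,M>0$ there is a Schwartz function $(p_0,v_0)$, with spectrum in the unit
ball, such that
$$
\norm{(p_0,v_0)}_{L^\infty}\le1,\qquad
\norm{\Delta_j(\nabla p_0,\nabla v_0)}_0\le c_j\quad(j\le0),
$$
and such that, for all small enough $\eps$, no solution of~\eqref{sys} in
$C^0([0,T];H^{s+1})$ with data $(p_0,v_0,\theta_0)$ satisfies~\eqref{oldbound}.
\end{theorem}

For small $\eps$ these data satisfy~\eqref{olddata} with $M_0$ independent of
$T$ and $M$. Thus the theorem of~\cite{A2} fails for $d=2$, even if an
$L^\infty$ bound on the data is added. For the gases considered in~\cite{A2},
$g_2=\rho/P$ is strictly decreasing in the temperature, so every
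$\theta_0\ne0$ in $C_0^\infty$ qualifies. Corollary~\ref{C1} below also answers,
in the negative, the question about a weighted div-curl inequality raised
in~\cite[Remark~2.6]{A2}. We do not revisit the case $d=1$ or the equations for
chemical species, and we do not study the convergence as $\eps\to0$.

Several tools are borrowed. The norms weighted by $\nu$, the symmetric
structure in the slow variables $(\theta,\eps p,\eps v)$ and the smoothing of
$(\nabla p,\cn v)$ come from~\cite{A1,A2}. Commuting with the variable
coefficient acoustic operator, and estimating $\curl(\gamma v)$ for an entropy
weight $\gamma$, are ideas of~\cite{MS}. Dyadic $\ell^1$ norms are familiar from
the barotropic theory~\cite{Dan}. The main new ingredient is
Proposition~\ref{P:low}, which says that planar acoustic waves in a slowly
varying medium almost conserve the energy of each low dyadic block. We also
reduce the fast dynamics to a scalar damped wave equation. This replaces the
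splitting at frequency $1/(\eps\nu)$ used in~\cite{A1,A2} and allows real $s$.

Theorem~\ref{T1} is proved in Section~\ref{S3} and Theorem~\ref{T2} in
Section~\ref{S4}.

\section{Preliminaries}

Throughout, $d\ge2$ and $r=s-1>d/2$, so that $r>1$. We write
$\Lambda=(I-\Delta)^{1/2}$ and $\scal\cdot\cdot$ for the $L^2$ scalar product.
The Leray projector is $\xP$, and $\xP^\perp=I-\xP$. The curl of a vector field
is the matrix $(\partial_iv_j-\partial_jv_i)$, and
$(\cn\varpi)_j=\partial_i\varpi_{ij}$, so that $\Delta=\nabla\cn+\cn\curl$.
Repeated indices are summed. All constants may depend on $d$, $s$ and the
functions in (H1), (H2).

\subsection{Nonlinear estimates}
We use the standard product and composition rules (see~\cite{BCD}), often
without comment:
\begin{align}
&\norm{fu}_\tau\les\norm f_\sigma\norm u_\tau
&&(\sigma>d/2,\ |\tau|\le\sigma),\label{prod}\\
&\norm{fu}_\tau\les\norm f_{L^\infty}\norm u_\tau+\norm f_\tau\norm u_{L^\infty}
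&&(\tau\ge0),\label{tame}\\
&\norm{\cc(u)-\cc(0)}_\tau\le C(\norm u_{L^\infty})\norm u_\tau
&&(\tau\ge0,\ \cc\in C^\infty).\notag
\end{align}
If $f^\flat=\sum_{j\le0}\Delta_jf$, then
$\norm{\widehat{f^\flat}}_{L^1}\les\ell(f)$ and
$\norm{f-f^\flat}_s\les\norm{\nabla f}_r$. Since also $\ell(f)\les\norm f_0$,
\begin{equation}\label{star}
\norm f_{L^\infty}\les\norm f_*\les\norm f_s,\qquad
\norm{fu}_\tau\les\norm f_*\norm u_\tau\quad(0\le\tau\le s).
\end{equation}
We need three commutator estimates of Kato--Ponce type~\cite{KP}:
\begin{align}
\norm{[\Lambda^\tau,f]u}_0&\les\norm{\nabla f}_r\norm u_{\tau-1}
\qquad(\tau=-1\text{ or }1\le\tau\le s),\label{com1}\\
\norm{[\Lambda^\tau,f]u}_0&\les\norm{\nabla f}_r\norm u_{\tau-1}
+\norm{\nabla f}_{\tau-1}\norm u_r\qquad(\tau\ge1),\label{com2}\\
\norm{[\Lambda^{s+1},f]u}_{-1}&\les\norm{\nabla f}_r\norm u_r.\label{com3}
\end{align}
For the first two, bound $|\langle\xi\rangle^\tau-\langle\xi'\rangle^\tau|$ by a
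multiple of $|\xi-\xi'|(\langle\xi\rangle^{\tau-1}+\langle\xi'\rangle^{\tau-1})$
if $\tau\ge1$, and by $|\xi-\xi'|/(\langle\xi\rangle\langle\xi'\rangle)$ if
$\tau=-1$. Then apply \eqref{prod} or \eqref{tame} to the functions with Fourier
transforms $|\widehat{\nabla f}|$ and $|\widehat u|$. The third follows
from~\eqref{com1} and the identity
$\Lambda^{-1}[\Lambda^{s+1},f]=[\Lambda^s,f]-[\Lambda^{-1},f]\Lambda^{s+1}$.

Given $K\ge1$, we call a function $a$ a \emph{$K$-weight} if $1/K\le a\le K$
and if, for some constant $\bar a$, one has $a-\bar a\in H^\infty$ and
$\norm{a-\bar a}_s\le K$. In the rest of this section, the constants in $\les$
and $\approx$ may depend on $K$.

\subsection{Elliptic estimates}
Given $K$-weights $a$ and $b$, set
\begin{equation}\label{defA}
A=-a\cn(b\nabla\cdot),\qquad J=I+A,\qquad(u,w)_a=\int uw\,\frac{dx}a.
\end{equation}
Then $(Au,w)_a=\scal{b\nabla u}{\nabla w}$. By the Lax--Milgram lemma and
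elliptic regularity, $J$ is a bijection of $H^\infty$.

\begin{lemma}\label{L:ell}
For $u\in H^\infty$,
\begin{align}
\norm{\nabla u}_\tau&\approx\norm{Au}_{\tau-1}+\norm{\nabla u}_0
&&(1\le\tau\le r),\label{E0}\\
\norm u_\tau&\approx\norm{Ju}_{\tau-2}&&(0\le\tau\le s),\label{E1}\\
\norm{\nabla u}_\tau&\approx\norm{\nabla Ju}_{\tau-2}&&(1\le\tau\le r).\label{E2}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{prod}, $\norm{Au}_{\tau-2}\les\norm{\nabla u}_{\tau-1}$ for
$0\le\tau\le s$. This bounds each right-hand side by the left-hand side.

Conversely, $\Delta u=-(ab)^{-1}Au-\nabla\log b\cdot\nabla u$ gives
$\norm{\nabla u}_\tau\les\norm{Au}_{\tau-1}+\norm{\nabla u}_{\tau-1}$.
Interpolating the last norm yields~\eqref{E0}.

From $(Ju,u)_a\approx\norm u_1^2$ we get $\norm u_1\les\norm{Ju}_{-1}$. For
$2\le\tau\le s$, \eqref{E0} gives
$\norm u_\tau\les\norm{Ju}_{\tau-2}+\norm u_{\tau-2}+\norm u_1$, and \eqref{E1}
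follows in this range. As $J$ is symmetric for $(\cdot,\cdot)_a$, the case
$\tau=0$ is dual to the case $\tau=2$. Interpolation of $J^{-1}$ covers
$0<\tau<2$.

Finally, by~\eqref{E0},
$$
\norm{\nabla u}_1^2\approx(Ju,Au)_a=\scal{\nabla Ju}{b\nabla u}
\les\norm{\nabla Ju}_{-1}\norm{\nabla u}_1.
$$
This is~\eqref{E2} for $\tau=1$. For larger $\tau$, insert
$\norm{Au}_{\tau-1}\les\norm{Au}_0+\norm{\nabla Ju}_{\tau-2}
+\norm{\nabla u}_{\tau-2}$ into~\eqref{E0}, and use interpolation and the case
$\tau=1$.
\end{proof}

\subsection{Estimates in $\xR^2$}
For a scalar function $x_1$ and a vector field $x_2$, set
$S(x_1,x_2)=(\cn x_2,\nabla x_1)$. We also write
$[Y]=\sum_{j\le0}\norm{\Delta_jY}_0$. The constant in the next estimate does
not depend on $\eps$.

\begin{proposition}\label{P:low}
Let $d=2$ and $E=\diag(e_1,e_2,e_2)$, where $e_1(t),e_2(t)$ are $K$-weights and
$E-\bar E\in C^1([0,T];H^\infty)$ for a constant matrix $\bar E$. Suppose that
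$Y=(q,\nabla p)$, with $p,q\in C^1([0,T];H^\infty)$, solves
\begin{equation}\label{eqY}
\partial_tY+\eps^{-1}SE^{-1}Y=Sf+(f_0,0),
\end{equation}
where $f\in C^0([0,T];H^1)$ and $f_0\in C^0([0,T];L^{4/3}\cap L^2)$. Then
\begin{multline*}
\sup_{[0,T]}\,[Y]\les[Y(0)]+\sup_{[0,T]}\norm Y_0\\
+\int_0^T\bigl(\norm{\partial_tE}_{L^2\cap L^\infty}\norm Y_0
+\norm f_0+\norm{f_0}_{L^{4/3}}\bigr)\,dt.
\end{multline*}
\end{proposition}
\begin{proof}
Let $\Gr$ be the space of $L^2$ pairs whose vector part is curl free. With its
maximal domain, $S$ is skew-adjoint on $L^2$ and has range in $\Gr$. Hence
$L=E^{-1}S$ is skew-adjoint for $\scal XW_E=\scal{EX}W$. For $0<\lambda\le1$,
the operators $\Rr_\pm=\lambda(\lambda\pm L)^{-1}$ satisfy, for this scalar
product,
\begin{equation}\label{res}
\Rr_\pm^*=\Rr_\mp,\qquad\norm{\Rr_\pm}\le1,\qquad\norm{L\Rr_\pm}\le\lambda.
\end{equation}
For $Y\in\Gr$, we measure the part of $Y$ at frequency $\lambda$ by
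$$
I_\lambda(E,Y)=\norm Z_E,\qquad Z=X_+-X_-,\qquad X_\pm=\Rr_\pm E^{-1}Y.
$$

\emph{Gain of integrability.} We claim that there is $m\in(2,4]$, depending
only on $K$, such that, with $\alpha=1-2/m\in(0,1/2]$,
\begin{equation}\label{gain}
\norm{X_\pm}_{L^m}\les\lambda^\alpha\norm Y_0,\qquad
\norm{\Rr_\pm E^{-1}(f_0,0)}_0\les\lambda^{1/2}\norm{f_0}_{L^{4/3}}.
\end{equation}
Write $X_\pm=(x_1,x_2)$. By~\eqref{res}, $x_1$ and $\xP^\perp x_2$ are
$O(\norm Y_0)$ in $L^2$, and their gradients are $O(\lambda\norm Y_0)$. By the
inequality $\norm u_{L^m}\les\norm u_0^{1-\alpha}\norm{\nabla u}_0^\alpha$, they
are $O(\lambda^\alpha\norm Y_0)$ in $L^m$. To recover all of $x_2$ we use the
perturbation argument of Meyers~\cite{Mey}. Since
\begin{equation}\label{eqX}
(\lambda E\pm S)X_\pm=\lambda Y,
\end{equation}
the field $y=e_2x_2$ is curl free. Therefore
$$
y=\xP^\perp\bigl((1-(Ke_2)^{-1})y\bigr)+K^{-1}\xP^\perp x_2,\qquad
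0\le1-(Ke_2)^{-1}\le1-K^{-2}.
$$
By interpolation between $L^2$ and $L^4$, the norm of $\xP^\perp$ on $L^m$
tends to $1$ as $m\downarrow2$. For $m$ close to $2$, the Neumann series for
$y$ thus converges in $L^2\cap L^m$, and
$\norm y_{L^m}\les\norm{\xP^\perp x_2}_{L^m}$. This proves the first bound
in~\eqref{gain}. Next, for any $W\in L^2$, \eqref{res} shows in the same way
that the scalar part of $\Rr_\mp W$ is $O(\lambda^{1/2}\norm W_0)$ in $L^4$. The
second bound follows by duality.

\emph{Variation of $I_\lambda$.} Let $E$ and $Y\in\Gr$ depend on a parameter,
and denote derivatives by a dot. By~\eqref{eqX},
$\dot X_\pm=\Rr_\pm E^{-1}(\dot Y-\dot EX_\pm)$. By H\"older's inequality
and~\eqref{gain},
$\norm{\dot EX_\pm}_0\les\lambda^\alpha\norm{\dot E}_{L^2\cap L^\infty}\norm Y_0$,
and $\dot EZ$ obeys the same bound. Consequently
\begin{equation}\label{var}
\tfrac12(I_\lambda^2)^{\textstyle\cdot}
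=\scal{(\Rr_+-\Rr_-)E^{-1}\dot Y}Z_E
+O\bigl(\lambda^\alpha\norm{\dot E}_{L^2\cap L^\infty}\norm Y_0I_\lambda\bigr).
\end{equation}

We use this twice. First keep $Y$ fixed and move along the segment from
$\bar E$ to $E$. This gives
$|I_\lambda(E,Y)-I_\lambda(\bar E,Y)|\les\lambda^\alpha\norm Y_0$. For the
constant matrix $\bar E$, one has $L^2=(\bar e_1\bar e_2)^{-1}\Delta$ on $\Gr$.
As $\Rr_+-\Rr_-=-2\lambda L(\lambda^2-L^2)^{-1}$, we get
$I_\lambda(\bar E,Y)\approx
\norm{\min(|\xi|/\lambda,\lambda/|\xi|)\widehat Y}_{L^2}$. Summing over dyadic
$\lambda$ yields
\begin{equation}\label{equiv}
\norm Y_0+\sum_{j\le0}I_{2^j}(E,Y)\approx\norm Y_0+[Y].
\end{equation}

Now take time as the parameter. By~\eqref{eqY},
$$
(\Rr_+-\Rr_-)E^{-1}\partial_tY
=-\eps^{-1}LZ+(\Rr_+-\Rr_-)\bigl(Lf+E^{-1}(f_0,0)\bigr).
$$
The singular term is orthogonal to $Z$. So \eqref{res}, \eqref{gain} and
\eqref{var} give
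$$
I_\lambda(t)-I_\lambda(0)\les\lambda^\alpha\int_0^T
\bigl(\norm{\partial_tE}_{L^2\cap L^\infty}\norm Y_0
+\norm f_0+\norm{f_0}_{L^{4/3}}\bigr)\,dt.
$$
Sum over $\lambda=2^j$, $j\le0$, and use~\eqref{equiv} at times $0$ and $t$.
\end{proof}

\subsection{A weighted Friedrichs lemma}
The following estimate takes the place of~\cite[Corollary~2.5]{A2}. It is valid
in the plane.

\begin{lemma}\label{L:F}
If $\gamma$ is a $K$-weight and $v\in H^\infty$, then
$$
\norm v_*\les\norm{\xP^\perp v}_*+\norm{\xP(\gamma v)}_*.
$$
\end{lemma}
\begin{proof}
Let $v'=\xP^\perp v+\bar\gamma^{-1}\xP(\gamma v)$. Its norm $\norm{v'}_*$ is
bounded by the right-hand side. The difference $w=v-v'$ is divergence free, and
$\xP(\gamma w)=-\xP((\gamma-\bar\gamma)v')$. By~\eqref{star},
$\norm{\xP(\gamma w)}_s\les\norm{v'}_*$.

A divergence free field $W$ satisfies
$\norm W_0\le K\norm{\xP(\gamma W)}_0$, because
$\scal{\gamma W}W=\scal{\xP(\gamma W)}W$. Taking $W=w$ and $W=\Lambda^sw$, and
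using~\eqref{com1}, we find
$$
\norm w_0\les\norm{v'}_*,\qquad\norm w_s\les\norm{v'}_*+\norm w_{s-1}.
$$
By interpolation, $\norm w_*\les\norm w_s\les\norm{v'}_*$.
\end{proof}

\section{Uniform stability}\label{S3}

\subsection*{Step 1: the a priori estimate}
Set $w=\eps v$ and $\psi=(\eps p,w,\theta)$. Along with $\Nr$ we control the
dissipation
$$
\Dr=\nu\norm{(\nabla p,\cn v)}_s+\sqrt\mu\norm{\nabla v}_s
+\nu\sqrt\mu\norm{\nabla w}_{s+1}+\nu\sqrt\kappa\norm{\nabla\theta}_{s+1}.
$$
Let $\Omega(T)=\sup_{[0,T]}\Nr(p,v,\theta)+\norm\Dr_{L^2(0,T)}$. We abbreviate
$L^m(0,T;X)$ to $L^m_TX$.

\begin{proposition}\label{P:main}
Given $M_0$, there is $M\ge M_0$ such that, for every $R>0$, the following
holds for some $T_*=T_*(M_0,R)\in(0,1)$. Let the parameters, the data and $Q$ be
as in Theorem~\ref{T1}, with $Q\in C^1([0,1];H^\infty)$. If $T\le T_*$ and a
solution $(p,v,\theta)\in C^1([0,T];H^\infty)$ satisfies $\Omega(T)\le R$, then
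$\Omega(T)\le M$.
\end{proposition}

\subsection*{Step 2: local well posedness}
In the unknowns $(G(\phi),v,\theta)$, System~\eqref{sys} is a symmetrizable
hyperbolic--parabolic system, in which $Q$ enters only a term of order zero.
For fixed $(\eps,\mu,\kappa)$ we use the classical theory of such systems in
the following form (see~\cite[Lemma~3.5]{A2} and~\cite{VH,Kaw}). If
$\sigma\ge s+1$, the data lie in $H^\sigma$ and $Q\in C^0([0,1];H^\sigma)$, there
is a unique local solution in $C^0H^\sigma$. It continues as long as its
$W^{1,\infty}$ norm stays bounded. If a sequence of solutions is bounded in
$L^\infty_TH^s$, and its data and sources converge in $L^2$ and $L^\infty_TL^2$
to those of a solution in $C^0([0,T];H^{s+1})$, then it converges to that
solution in $L^\infty_TL^2$.

Let us deduce Theorem~\ref{T1} from Proposition~\ref{P:main}, with
$T=T_*(M_0,2M)$. Convolve the data and $Q$ in $x$ with a nonnegative mollifier
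of mass one. This increases none of the norms in the hypotheses. For the
resulting smooth solutions, $\Omega$ is continuous and $\Omega(0)\le M$. By the
proposition, $\Omega$ takes no value in $(M,2M]$ up to time $T$, so
$\Omega\le M$. In particular the $H^s$ norm is $O(M/\eps)$, and these solutions
exist on $[0,T]$. They converge in $L^2$ to the solution with the original data
as long as the latter exists. That solution then satisfies $\Nr\le M$ by
Fatou's lemma, and so it also reaches time $T$.

It remains to prove Proposition~\ref{P:main}.

\begin{nota}
Fix a solution with $\Omega(T)\le R$. Positive constants $C_0,c_0$ depend only
on $M_0$, and constants $C$ only on $M_0$ and $R$. We decrease $T_*$ finitely
many times, so that $\sqrt T\,C\le1$ for each constant $C$ that occurs. Set
$N=1+\Dr$. Since $\int_0^TN\le\sqrt T(1+R)$, any quantity bounded by $CN$ then
has time integral at most $1$. The letter $\cc$ stands for smooth, possibly
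tensor valued, functions of $\phi$.
\end{nota}

Put $\Kr(\theta)=\int_0^\theta k$, so that $\Hr=\kappa\Delta\Kr(\theta)+Q$. With
the positive coefficients $\zeta_1=\chi_2(2\zeta+\eta)$ and
$\zeta_2=\chi_2\zeta$, we have
\begin{equation}\label{B0}
Bv=B_0v+\cc\nabla\theta\nabla v,\qquad B_0=\zeta_1\nabla\cn+\zeta_2\cn\curl.
\end{equation}
Hence, for any smooth scalar function $e$ of $\phi$,
\begin{equation}\label{B1}
eBv=\nabla(e\zeta_1\cn v)+\cn(e\zeta_2\curl v)+\cc\nabla\phi\nabla v.
\end{equation}
By~\eqref{sys}, $D\psi$ is a combination of $\nabla p$, $\cn v$, $\Hr$ and
$\mu Bw$ with coefficients $\cc$. As $\mu\le\nu\sqrt\mu\le\nu$ and
$\kappa\le\nu\sqrt\kappa\le\nu$, we obtain
\begin{equation}\label{basic}
\norm\Hr_r+\norm{D\psi}_r\le C,\qquad\norm\Hr_s+\nu\norm{D\psi}_s\le CN.
\end{equation}
By~\eqref{star}, also
\begin{equation}\label{basic2}
\norm{(p,v)}_{L^\infty}+\norm{\partial_t\phi}_r+\norm{DQ}_r\le C.
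\end{equation}
Thus $\norm\phi_{L^\infty}\le C_0$, and every positive smooth function of
$\phi$ lies between $c_0$ and $C_0$.

\subsection*{Step 3: estimates for the slow variables}

\begin{lemma}\label{L:slow}
There holds
\begin{gather*}
\norm\psi_{L^\infty_TH^s}+\nu\norm\psi_{L^\infty_TH^{s+1}}
+\nu\norm{(\sqrt\mu\nabla w,\sqrt\kappa\nabla\theta)}_{L^2_TH^{s+1}}\le C_0,\\
\norm\Hr_{L^\infty_TH^r}+\norm\Hr_{L^2_TH^s}\le C_0.
\end{gather*}
\end{lemma}
\begin{proof}
The second line follows from the first and~\eqref{data}. Let
$\delta=\chi_3-\chi_1>0$ and $\chi_4=\chi_1g_3/g_1$. Eliminating in turn $\Hr$
and $\cn v$ between the first and third equations of~\eqref{sys} gives
$$
\sM D\psi+\eps^{-1}\bigl(\cn w,\nabla(\eps p),0\bigr)=(0,\mu Bw,\chi_4\Hr),
$$
where
$$
\sM=\begin{pmatrix}
\chi_3g_1/\delta&0&-\chi_1g_3/\delta\\
0&g_2I&0\\
-\chi_1g_3/\delta&0&\chi_4g_3/\delta
\end{pmatrix}.
$$
This matrix is symmetric. It is positive definite, since the determinant of its
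four corner entries is $\chi_1g_3^2/\delta$.

Let $(\sigma,\omega)$ be $(s,1)$ or $(s+1,\nu)$, and set
$\Psi=\omega\Lambda^\sigma\psi=(\Psi_1,\Psi_2,\Psi_3)$. In both cases
\begin{equation}\label{Psi}
\norm\Psi_0\le C,\qquad
\omega\norm{D\psi}_{\sigma-1}+\sqrt\mu\norm{\Psi_2}_1
+\sqrt\kappa\norm{\Psi_3}_1\le CN.
\end{equation}
The equation for $\Psi$ is
$$
\sM D\Psi+\eps^{-1}(\cn\Psi_2,\nabla\Psi_1,0)
=(0,\mu B_0\Psi_2,\kappa\chi_4k\Delta\Psi_3)+f+f'-\sM X,
$$
with
$$
X=\omega[\Lambda^\sigma,v]\cdot\nabla\psi,\qquad
f'=\omega\Lambda^\sigma
(0,\mu\cc\nabla\theta\nabla w,\kappa\cc\nabla\theta\nabla\theta),
$$
and with $f$ made of the terms
$$
\omega[\Lambda^\sigma,\sM]D\psi,\quad
\omega\mu[\Lambda^\sigma,\cc]\nabla^2w,\quad
\omega\kappa[\Lambda^\sigma,\cc]\Delta\theta,\quad
\omega\Lambda^\sigma(\chi_4Q).
$$
By \eqref{com2}, \eqref{basic} and \eqref{Psi}, $\norm f_0\le CN$.
By~\eqref{tame}, the two nonzero components of $f'$ are bounded in $H^{-1}$ by
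$C\mu$ and $C\kappa$. Hence $|\scal{f+f'}\Psi|\le CN$.

We claim that $|\scal{\sM X}\Psi|\le CN$ too. If $\sigma=s$, then
$\norm X_0\le C$ by~\eqref{com1}. If $\sigma=s+1$, then \eqref{com2} gives
$$
\norm{X_i}_0\le C+C\nu\norm{\nabla v}_s\norm{\nabla\psi_i}_r\qquad(i=1,2,3).
$$
This is at most $CN$ when $\mu\ge\kappa$. Suppose that $\kappa>\mu$, so that
$\nu\le\sqrt{2\kappa}$. We have $\eps\nu\norm{\nabla v}_s\le R$ and
$\norm{\nabla\psi_i}_r\le\eps R$ for $i=1,2$. Together with~\eqref{com3}, this
gives
$$
\norm{X_1}_0+\norm{X_2}_0+\eps\norm{X_3}_0\le C,\qquad\norm{X_3}_{-1}\le C\nu.
$$
Only the terms containing $X_3$ remain. First,
$|\scal{\cc X_3}{\Psi_3}|\le C\nu\norm{\Psi_3}_1\le CN$. Second, write
$\Psi_1=\nu\Lambda^r(\eps p)-\eps\nu\Lambda^r\Delta p$. The first piece is
bounded by $C$ in $H^1$, and the second by $\eps N$ in $L^2$. So
$|\scal{\cc X_3}{\Psi_1}|\le CN$, which proves the claim.

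Now take the scalar product of the equation with $\Psi$. The singular term
drops out, and $D\sM+\sM\cn v$ is bounded by $C$. Integrating the second order
terms by parts and using~\eqref{Psi}, we find
$$
\frac d{dt}\scal{\sM\Psi}\Psi+c_0\mu\norm{\nabla\Psi_2}_0^2
+c_0\kappa\norm{\nabla\Psi_3}_0^2\le CN.
$$
Integration in time completes the proof.
\end{proof}

From now on, positive smooth functions of $\phi$ are $C_0$-weights.

\subsection*{Step 4: an energy estimate for a damped wave equation}
Define $A$ and $J$ by~\eqref{defA} with $a=1/g_1$ and $b=1/g_2$. Let
$$
\beta=\mu g_1\zeta_1+\kappa\chi_1kg_1g_2/g_3,\qquad\text{so that}\quad
c_0\nu^2\le\beta\le C_0\nu^2,\quad\norm{\nabla\beta}_r\le C_0\nu^2.
$$
Consider the linear system
\begin{equation}\label{lin}
D\tp+\eps^{-1}\tz=f_1,\qquad D\tz-\eps^{-1}A\tp+\beta A\tz=f_2+\nu f_3.
\end{equation}
For data in $H^\infty$ and $f_i\in C^0([0,T];H^\infty)$, it has a unique
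solution in $C^1([0,T];H^\infty)$. Indeed, $(\nabla\tp,\tz)$ obeys a linear
symmetrizable hyperbolic system with smooth coefficients (hyperbolic--parabolic
if $\nu>0$), and $\tp$ is recovered from the first equation.

\begin{proposition}\label{P:lin}
For each $\sigma\in[-1,r]$, these solutions satisfy
\begin{multline}\label{linest}
\norm{(\nabla\tp,\tz)}_{L^\infty_TH^\sigma}+\nu\norm\tz_{L^2_TH^{\sigma+1}}\\
\le C_0\bigl(\norm{(\nabla\tp,\tz)(0)}_\sigma
+\norm{(\nabla f_1,f_2)}_{L^1_TH^\sigma}+\norm{f_3}_{L^2_TH^{\sigma-1}}\bigr).
\end{multline}
\end{proposition}
\begin{proof}
From $[D,\partial_i]=-\partial_iv\cdot\nabla$ we compute
\begin{align*}
[D,A]u&=-(Da)\cn(b\nabla u)+a\,\partial_iv\cdot\nabla(b\partial_iu)
-a\,\partial_i\bigl((Db)\partial_iu-b\,\partial_iv\cdot\nabla u\bigr),\\
[\beta,A]u&=ab\nabla\beta\cdot\nabla u+a\cn(bu\nabla\beta).
\end{align*}
Since $r>1$, \eqref{prod} and \eqref{basic} give, for $0\le\tau\le r$,
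\begin{equation}\label{comA}
\norm{[D,A]u}_{\tau-1}\le C\norm{\nabla u}_\tau,\qquad
\norm{[\beta,A]u}_{\tau-1}\le C\nu^2\norm u_\tau.
\end{equation}

\emph{The case $\sigma=1$.} Let
$$
\Er=(A\tp,A\tp)_a+\scal{b\nabla\tp}{\nabla\tp}
+\scal{b\nabla\tz}{\nabla\tz}+(\tz,\tz)_a.
$$
By~\eqref{E0}, $\Er$ is equivalent to $\norm{(\nabla\tp,\tz)}_1^2$ with constants
$c_0,C_0$. For $e=1/a$ or $e=b$, one has
$\frac d{dt}\scal{eu}u=2\scal{eDu}u+O(C\norm u_0^2)$. Apply this to the four
terms of $\Er$, and commute $D$ with $\nabla$ and $A$. This gives
$$
\tfrac12\Er'=(JD\tp,A\tp)_a+(D\tz,J\tz)_a+O(C\Er).
$$
When \eqref{lin} is inserted, the two terms $\mp\eps^{-1}(J\tz,A\tp)_a$ cancel.
Moreover, by~\eqref{E1},
$$
(\beta A\tz,J\tz)_a=(\beta J\tz,J\tz)_a-(\beta\tz,J\tz)_a
\ge c_0\nu^2\norm\tz_2^2-C\Er.
$$
It follows that
$$
\Er'+c_0\nu^2\norm\tz_2^2\le
C\Er+C_0\norm{(\nabla f_1,f_2)}_1\Er^{1/2}+C_0\norm{f_3}_0^2.
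$$
As $CT\le1$, Gronwall's lemma gives~\eqref{linest} for $\sigma=1$.

\emph{Shifting the index by two.} Let $1\le\sigma\le r$. We show that the
estimates at the indices $\sigma$ and $\sigma-2$ imply each other. The pair
$(\tp,\tz)$ solves~\eqref{lin} with sources $(f_1,f_2,f_3)$ if and only if
$(J\tp,J\tz)$ solves it with sources
$$
Jf_1+[D,A]\tp,\qquad Jf_2+[D,A]\tz+[\beta,A]A\tz,\qquad Jf_3.
$$
Since $J$ is invertible, every solution and its sources can be written in the
second form. By Lemma~\ref{L:ell}, each norm in~\eqref{linest} is equivalent,
with constants $c_0,C_0$, to the corresponding norm at index $\sigma-2$ of the
image under $J$. By~\eqref{comA}, the extra sources satisfy
$$
\norm{\nabla[D,A]\tp}_{\sigma-2}+\norm{[D,A]\tz+[\beta,A]A\tz}_{\sigma-2}
\le C\norm{(\nabla\tp,\tz)}_\sigma+C\nu^2\norm\tz_{\sigma+1}.
$$
The time integral of this is at most $C\sqrt T$ times the left-hand side
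of~\eqref{linest}. For small $T_*$ it is absorbed, in either direction.

\emph{Conclusion.} We now have~\eqref{linest} for $\sigma=1$ and $\sigma=-1$.
The solution $(\nabla\tp,\tz)$ depends linearly on $(\nabla\tp,\tz)(0)$ and
$(\nabla f_1,f_2,f_3)$. The spaces $H^\sigma$ form an interpolation scale. So do
the spaces $\xP^\perp H^\sigma$, in which gradients of $H^\infty$ functions are
dense. Complex interpolation, applied at each fixed time for the first term
of~\eqref{linest}, gives the range $-1\le\sigma\le1$. Finitely many shifts
reach every $\sigma\le r$.
\end{proof}

\subsection*{Step 5: estimates for the fast components}
Set
$$
h=\chi_1\Hr,\qquad q=\cn v-h,\qquad z=aq.
$$
The first equation of~\eqref{sys} and the divergence of the second one read
\begin{gather}
Dp+\eps^{-1}z=0,\label{eqp}\\
D\cn v+\eps^{-1}\cn(b\nabla p)=\mu\cn(bBv)-\partial_iv_j\partial_jv_i.\label{eqdiv}
\end{gather}

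\begin{lemma}\label{L:fast}
$\norm{(\nabla p,z,\cn v)}_{L^\infty_TH^r}+\nu\norm{(z,\cn v)}_{L^2_TH^s}\le C_0$.
\end{lemma}
\begin{proof}
Write $f\equiv0$ if $f=f_2+\nu f_3$ with
$\norm{f_2}_{L^1_TH^r}+\norm{f_3}_{L^2_TH^{r-1}}\le C_0$. By
Lemma~\ref{L:slow}, this relation is preserved under multiplication by
functions of $\phi$, and it holds whenever
$$
\norm f_r\le C\qquad\text{or}\qquad\norm f_{r-1}\le\nu^2(C+C_0\norm\Hr_s).
$$
For a scalar function $e$ of $\phi$,
$$
\Delta(ez)=-eg_1g_2Az+\cn(z\nabla e)+b\nabla(e/b)\cdot\nabla z.
$$
The last two terms are bounded by $C$ in $H^{r-1}$. So, for
$\lambda\in\{\mu,\kappa\}$,
\begin{equation}\label{rule}
\lambda\Delta(ez)\equiv-\lambda eg_1g_2Az,\qquad\lambda\Delta(e\Hr)\equiv0.
\end{equation}

The double divergence of a skew-symmetric matrix vanishes. Hence \eqref{B1},
\eqref{rule} and $\cn v=g_1z+\chi_1\Hr$ give
$$
\mu\cn(bBv)\equiv\mu\Delta(b\zeta_1\cn v)\equiv-\mu\zeta_1g_1^2Az.
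$$
Next,
$$
Dh=(D\chi_1)\Hr+\chi_1DQ+\kappa\chi_1[D,\Delta]\Kr(\theta)
+\kappa\chi_1\Delta(kD\theta).
$$
The first two terms are bounded by $C$ in $H^r$, by \eqref{basic} and
\eqref{basic2}. The third is bounded by $C\kappa$ in $H^{r-1}$, because
$[D,\Delta]u=-\partial_iv\cdot\nabla\partial_iu
-\partial_i(\partial_iv\cdot\nabla u)$. In the fourth we substitute
$g_3D\theta=\delta\Hr-g_1z$ and use~\eqref{rule}. The result is
$$
Dh\equiv\kappa\chi_1kg_1^2g_2g_3^{-1}Az.
$$
Also $\partial_iv_j\partial_jv_i\equiv0$ and $(Da)q\equiv0$. Since
$Dz=a(D\cn v-Dh)+(Da)q$, equation~\eqref{eqdiv} becomes
$$
Dz-\eps^{-1}Ap+\beta Az\equiv0.
$$
Together with~\eqref{eqp}, this is~\eqref{lin} with $f_1=0$. We have
$\norm{(\nabla p,z)(0)}_r\le C_0$, so Proposition~\ref{P:lin} with $\sigma=r$
gives the bounds on $\nabla p$ and $z$. Those on $\cn v=g_1z+\chi_1\Hr$ follow
from Lemma~\ref{L:slow}.
\end{proof}

The dissipation of the pressure comes from a cross term, as in~\cite{MN,Kaw}.

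\begin{lemma}\label{L:press}
$\nu\norm{\nabla p}_{L^2_TH^s}\le C_0$.
\end{lemma}
\begin{proof}
Let $y=\nu\Lambda^r\cn v$ and $\pi=\nu\Lambda^r\Delta p$. By
Lemmas~\ref{L:slow} and~\ref{L:fast}, $\norm y_0+\eps\norm\pi_0\le C_0$. Apply
$\eps\nu\Lambda^r$ to~\eqref{eqdiv} and $\eps\nu\Lambda^r\Delta$
to~\eqref{eqp}. We get
$$
\eps Dy+b\pi=f,\qquad\eps D\pi+\nu\Lambda^r\Delta z=f',
$$
where $f'=-\eps\nu[\Lambda^r-\Lambda^{s+1},v]\cdot\nabla p$ and
\begin{align*}
f={}&\nu\mu\Lambda^r\cn(bBw)
-\nu\Lambda^r(\nabla b\cdot\nabla p+\eps\partial_iv_j\partial_jv_i)\\
&-\nu[\Lambda^r,b]\Delta p-\eps\nu[\Lambda^r,v]\cdot\nabla\cn v.
\end{align*}
By \eqref{com1} and \eqref{B0}, $\norm f_0\le C+C_0\nu\mu\norm{\nabla w}_{s+1}$,
so $\norm f_{L^2_TL^2}\le C_0$. By~\eqref{com2},
$\norm{f'}_0\le C\eps\nu\norm{(\nabla p,\nabla v)}_s\le C$. Therefore
$$
\frac d{dt}\scal y{\eps\pi}+\scal{b\pi}\pi
\le\norm f_0\norm\pi_0+\nu^2\norm{\cn v}_s\norm z_s+C.
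$$
Integrating and using Lemma~\ref{L:fast} gives $\norm\pi_{L^2_TL^2}\le C_0$.
Finally, $\nu\norm{\nabla p}_s\le\norm\pi_0+\nu\norm{\nabla p}_r$.
\end{proof}

\subsection*{Step 6: low frequency estimates}

\begin{lemma}\label{L:lowf}
$\sup_{[0,T]}\norm{(p,\xP^\perp v)}_*\le C_0$.
\end{lemma}
\begin{proof}
Lemma~\ref{L:fast} bounds the gradients in $H^r$, which is enough when $d\ge3$.
Let $d=2$. Then $\ell(p)\approx[\nabla p]$ and
$\ell(\xP^\perp v)\approx[\cn v]$. As in~\cite[Section~4]{A2}, split
$$
h=\cn h_1+h_0,\qquad h_1=\kappa\chi_1k\nabla\theta,\qquad
h_0=\chi_1Q-\kappa k\nabla\chi_1\cdot\nabla\theta.
$$
The second term of $h_0$ is quadratic in $\nabla\phi$, and $Q$, $\partial_tQ$
are bounded in $L^1\cap L^2$. Thus Bernstein's inequality and
Lemma~\ref{L:slow} give
$$
[h]\les\norm{h_1}_0+\norm{h_0}_{L^1}\le C_0.
$$
By~\eqref{basic2}, $\partial_t\phi$ is bounded by $C$ in $H^1\cap L^\infty$, so
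$$
\norm{\partial_th_1}_0+\norm{\partial_th_0}_{L^1\cap L^2}\le C.
$$
Now $Y=(q,\nabla p)$ solves~\eqref{eqY} with $E=\diag(g_1,g_2,g_2)$ and
$$
f=\bigl(-v\cdot\nabla p,\ \mu bBv-v\cdot\nabla v-\partial_th_1\bigr),\qquad
f_0=-\partial_th_0.
$$
The integrand in Proposition~\ref{P:low} is at most $C$. Moreover
$[Y(0)]\le C_0$ by~\eqref{data} and the bound on $[h]$, and $\norm Y_0\le C_0$ by
Lemma~\ref{L:fast}. Hence $[Y]\le C_0$ on $[0,T]$, and
$[\cn v]\le[q]+[h]\le C_0$.
\end{proof}

\subsection*{Step 7: estimates for the vortical component}
By (H2), $F_0=F(\cdot,0)$ is a diffeomorphism of $\xR$. Following~\cite{MS,A1},
we use the weight
$$
\gamma=\Gamma(\phi),\qquad\Gamma=g_2(F_0^{-1}\circ F,0).
$$
Being a function of $F$, $\Gamma$ satisfies
$g_1\partial_\vartheta\Gamma+g_3\partial_\wp\Gamma=0$. So $\cn v$ cancels in
$D\gamma$. Also $\Gamma=g_2$ on $\{\wp=0\}$. Thus, for some smooth $\Gamma_1$,
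\begin{equation}\label{gamma}
D\gamma=\cc\Hr,\qquad\gamma b=1+\eps p\,\Gamma_1(\phi).
\end{equation}

\begin{lemma}\label{L:curl}
$\sup_{[0,T]}\norm{\xP(\gamma v)}_*+\sqrt\mu\norm{\curl v}_{L^2_TH^s}\le C_0$.
\end{lemma}
\begin{proof}
Let $u=\gamma v$ and $\varpi=\curl u=\gamma\curl v+\nabla\gamma\wedge v$.
By~\eqref{star} and $\sqrt\mu\le\nu$,
\begin{equation}\label{u}
\norm{u(0)}_*\le C_0,\qquad
\norm u_*+\sqrt\mu\norm{\nabla\gamma\wedge v}_s\le C,\qquad
\sqrt\mu\norm\varpi_s\le CN.
\end{equation}
By~\eqref{gamma},
\begin{equation}\label{equ}
Du+\eps^{-1}\nabla p=\cc\Hr v-p\,\Gamma_1\nabla p+\mu\gamma bBv.
\end{equation}
Applying $\xP$ removes the singular term and gives
$\norm{\partial_t\xP u}_0\le C$. Hence $\ell(\xP u)\le C_0$.

Now take the curl of~\eqref{equ}. The terms $[D,\curl]u$, $\curl(\cc\Hr v)$ and
$$
\curl(p\,\Gamma_1\nabla p)
=p\,(\partial_\vartheta\Gamma_1)\,\nabla\theta\wedge\nabla p
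$$
are bounded by $CN$ in $H^r$, by \eqref{star} and \eqref{basic}. For the viscous
term, \eqref{B1} gives
$$
\curl(\gamma bBv)=\curl\cn\bigl(b\zeta_2(\varpi-\nabla\gamma\wedge v)\bigr)
+\curl(\cc\nabla\phi\nabla v).
$$
As $\curl\cn\varpi=\Delta\varpi$, the difference
$\curl\cn(b\zeta_2\varpi)-b\zeta_2\Delta\varpi$ is bounded by $C\norm\varpi_r$ in
$H^{r-1}$. Using~\eqref{u}, we arrive at
$$
D\varpi-\mu b\zeta_2\Delta\varpi=f+\sqrt\mu f',\qquad
\norm f_r\le CN,\quad\norm{f'}_{r-1}\le C.
$$
Apply $\Lambda^r$ and take the scalar product with $\Lambda^r\varpi$.
By~\eqref{com1}, the commutators with $v$ and $\mu b\zeta_2$ contribute at most
$C+C\mu\norm\varpi_s$. The term $\sqrt\mu f'$ contributes at most
$C\sqrt\mu\norm\varpi_s$. After an integration by parts,
$$
\frac d{dt}\norm\varpi_r^2+c_0\mu\norm{\nabla\varpi}_r^2\le CN.
$$
So $\norm\varpi_{L^\infty_TH^r}+\sqrt\mu\norm\varpi_{L^2_TH^s}\le C_0$. This
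bounds $\nabla\xP u$ in $H^r$. Since
$\curl v=\gamma^{-1}(\varpi-\nabla\gamma\wedge v)$, \eqref{u} also gives
$\sqrt\mu\norm{\curl v}_{L^2_TH^s}\le C_0+\sqrt TC$.
\end{proof}

\subsection*{Step 8: closing the estimates}
Lemma~\ref{L:slow} bounds the terms of $\Omega(T)$ that involve $\psi$.
Lemmas~\ref{L:fast} and~\ref{L:press} bound $\nu(\nabla p,\cn v)$ in
$L^2_TH^s$. Lemmas~\ref{L:fast} and~\ref{L:curl} bound $\sqrt\mu\nabla v$ in the
same space. Finally, Lemmas~\ref{L:lowf}, \ref{L:curl} and~\ref{L:F} give
$\norm{(p,v)}_*\le C_0$. Hence $\Omega(T)\le C_0$, a constant independent of
$R$. Proposition~\ref{P:main} and Theorem~\ref{T1} are proved.\qed

\section{Loss of uniform bounds in the plane}\label{S4}

The idea behind Theorem~\ref{T2} is the following. In the plane, long acoustic
waves with bounded gradient can focus into a nearly uniform stream of
arbitrarily large speed. A region of different density cannot simply follow
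this stream, because on the acoustic time scale $\curl(g_2v)$ is conserved to
leading order.

Fix a nonnegative sequence $(c_j)\in\ell^2\setminus\ell^1$. Let
$V=\nabla\partial_1\Phi$, where $\widehat\Phi\not\equiv0$ is smooth, radial,
nonnegative and compactly supported in $\{1/2<|\xi|<1\}$. Then $V$ is a real
Schwartz gradient field and $V(0)\ne0$. Set
$$
V_n(x)=\sum_{j=-n}^0c_jV(2^jx),\qquad\Sigma_n=\sum_{j=-n}^0c_j\to\infty.
$$
By scaling and orthogonality, $\nabla V_n$ is bounded in every $H^\sigma$.
Moreover $\norm{V_n}_{L^\infty}\les\Sigma_n$ and
$|V_n(x)-\Sigma_nV(0)|\les|x|$.

\begin{lemma}\label{L:obs}
Let $g$ be smooth, constant outside a compact set, and not constant. Suppose
that the fields $w_n\in H^1(\xR^2)$ satisfy
$$
\norm{w_n-V_n}_0=O(\Sigma_n),\qquad
\Sigma_n^{-1}\curl(gw_n)\to0\text{ in the sense of distributions}.
$$
Then $\liminf\Sigma_n^{-1}\norm{\nabla w_n}_0>0$.
\end{lemma}
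\begin{proof}
Otherwise, along a subsequence, $\Sigma_n^{-1}(w_n-V_n)$ converges weakly in
$L^2$ and its gradient tends to zero. The limit is a constant in $L^2(\xR^2)$,
hence zero. So $\Sigma_n^{-1}w_n\to V(0)$ as distributions, and
$\nabla g\wedge V(0)=0$. Then $g$ is constant on each line orthogonal to
$V(0)$. As $g$ is constant near infinity, it is constant, a contradiction.
\end{proof}

\begin{corollary}\label{C1}
Let $\varphi\in C_0^\infty(\xR^2)$, $\varphi\ne0$, and $\sigma\ge0$. There is no
constant $C$ such that
$\norm{\nabla v}_0\le C\norm{\cn v}_\sigma+C\norm{\curl(e^\varphi v)}_\sigma$
for all $v\in H^\infty(\xR^2)$.
\end{corollary}
\begin{proof}
Let $g=e^\varphi$. The Lax--Milgram lemma provides a divergence free field
$y_n$ with $\xP(gy_n)=-\xP((g-1)V_n)$ and $\norm{y_n}_0\les\Sigma_n$. Then
$w_n=V_n+y_n$ satisfies $\curl(gw_n)=0$ and $\cn w_n=\cn V_n$. These two
equations show inductively that $w_n\in H^\infty$. For $v=w_n$ the right-hand
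side of the inequality is bounded, while the left-hand side tends to infinity
by Lemma~\ref{L:obs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $E(\phi)=\diag(g_1,g_2,g_2)(\phi)$, $\bar E=E(0,0)$, $E_0=E(\theta_0,0)$ and
$g=g_2(\theta_0,0)$.

\emph{Focusing waves.} Let $W(\tau,x)$ solve $\bar E\partial_\tau W+SW=0$ with
$W(0)=(0,V)$. By conservation of energy, we may normalize $\Phi$ so that
$\norm{\nabla W(\tau)}_0\le1$ for all $\tau$. Since $V$ is a gradient, $W$ is a
sum of two integrals $\int e^{i(x\cdot\xi\pm c\tau|\xi|)}m_\pm(\xi)\,d\xi$,
with $c>0$ and $m_\pm\in C_0^\infty(\{1/2<|\xi|<1\})$. By stationary and
nonstationary phase, $\norm{W(\tau)}_{L^\infty}\to0$ as $|\tau|\to\infty$, and
$\partial_\tau W=O(\langle\tau\rangle^{-2})$ uniformly for $x$ in a bounded set.
The function
$$
W_n(\tau,x)=\sum_{j=-n}^0c_jW(2^j\tau,2^jx)
$$
solves the same system, with $W_n(0)=(0,V_n)$ and
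$\norm{\Delta_j\nabla W_n(\tau)}_0\le c_j$. Choose $\tau_n>0$ such that
$\norm{W_n(-\tau_n)}_{L^\infty}\le1$. Both functions $\pm W_n(-\tau_n)$ then meet
the requirements placed on $(p_0,v_0)$.

\emph{The frozen medium.} Let $U_n$ solve
$$
E_0\partial_\tau U_n+SU_n=0,\qquad U_n(0)=W_n(-\tau_n),
$$
and let $w_n$ be the vector part of $U_n(\tau_n)$. Since $E_0-\bar E$ has
compact support, the energy estimate for $U_n(\tau)-W_n(\tau-\tau_n)$ gives
$$
\norm{w_n-V_n}_0\les\int_\xR\norm{(E_0-\bar E)\partial_\tau W_n}_0\,d\tau
\les\sum_{j=-n}^0c_j\int_\xR\frac{2^j\,d\tau}{\langle2^j\tau\rangle^2}
\les\Sigma_n.
$$
The curl of $g$ times the vector part of $U_n$ does not depend on $\tau$. So
$\curl(gw_n)$ is the curl of a field bounded in $L^\infty$ uniformly in $n$. By
Lemma~\ref{L:obs}, $\norm{\nabla w_n}_0\to\infty$. Fix $n$ with
$\norm{\nabla w_n}_0>M$.

Let $h^0=\chi_1(\theta_0,0)(\kappa\Delta\Kr(\theta_0)+Q(0))$, and let $U^\pm$
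solve
\begin{equation}\label{frozen}
E_0\partial_\tau U+SU=(h^0,0)
\end{equation}
with data $\pm W_n(-\tau_n)$. As $U^+-U^-=2U_n$, one of the two, which we call
$U$, satisfies $\norm{\nabla U(\tau_n)}_0>M$. We take $(p_0,v_0)=U(0)$.

\emph{The nonlinear system.} Suppose that, along a sequence $\eps\to0$, there
are solutions on $[0,T]$ with data $(p_0,v_0,\theta_0)$ which
satisfy~\eqref{oldbound}. For $0\le\tau\le\tau_n$ and small $\eps$, the function
$U^\eps(\tau)=(p,v)(\eps\tau)$ solves
$$
E(\phi)\partial_\tau U^\eps+SU^\eps
=(\chi_1\Hr,0)-E(\phi)(\eps v\cdot\nabla)U^\eps+(0,\eps\mu Bv).
$$
By~\eqref{oldbound} and $s>2$, both $SU^\eps$ and the right-hand side are
bounded in $L^2$. Hence $\partial_\tau U^\eps$ is bounded in $L^2$, and $U^\eps$
is bounded in $H^s$ on $[0,\tau_n]$. The last two terms of the equation are
therefore $O(\eps)$ in $L^2$.

The third equation of~\eqref{sys} now gives
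$\norm{\theta(\eps\tau)-\theta_0}_0=O(\eps)$. By interpolation,
$\phi(\eps\tau)\to(\theta_0,0)$ in $H^2$, uniformly on $[0,\tau_n]$. It follows
that $E(\phi)\to E_0$ in $L^\infty$ and $\chi_1\Hr\to h^0$ in $L^2$. So $U^\eps$
solves~\eqref{frozen} up to an error that tends to zero in
$L^\infty(0,\tau_n;L^2)$. The energy estimate gives
$U^\eps(\tau_n)\to U(\tau_n)$ in $L^2$. Then \eqref{oldbound} forces
$\norm{\nabla U(\tau_n)}_0\le M$, contrary to the choice of $U$.
\end{proof}

\end{document}
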